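# Lotteries Cannot Replace Memory in the $k$-Server Problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study $k$-server algorithms that keep no record of the past. When an uncovered point is requested, such an algorithm picks a server by lottery, with odds that depend only on the current positions and the request. With memory, the optimal deterministic competitive ratio is $k$ in every metric space. Without memory, ratio $k$ is attainable for two servers, on $k+1$ points, and in resistive spaces. We show that it is not attainable in general.

If the odds depend only on distances, the ratio can exceed $k$ for every $k\ge3$, and it can exceed $1.025k$ for large $k$. If the odds may also depend on the identities of the points, the ratio can exceed $(1+\epsilon_0)k$ for an absolute constant $\epsilon_0>0$ and all large $k$. Both bounds hold against oblivious adversaries, in finite spaces with distances in $\{1,2,3,4\}$. The proofs show that a nearly optimal lottery must draw points with frequencies inversely proportional to their "sizes", and that the sizes forced on different sets of points are incompatible.

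## 1 Introduction

### 1.1 Motivation

Online algorithms usually base their decisions on a summary of the past, which can be expensive to maintain. Raghavan and Snir [1994] asked to what extent random choices can take the place of this memory. The central test case is the $k$-server problem, in which $k$ servers move through a metric space to cover requests as they arrive. In several settings, a lottery does as well as any deterministic algorithm with unlimited memory:

- *Paging.* Evicting a uniformly random page is $k$-competitive [Raghavan and Snir 1994].
- *Weighted caching.* Evicting a page with probability inversely proportional to its weight is $k$-competitive [Raghavan and Snir 1994].
- *Resistive spaces.* If the distances among any $k+1$ points are the effective resistances of an electrical network, then choosing a server in proportion to its conductance to the request is $k$-competitive [Coppersmith et al. 1993]. This covers all tree metrics, and all metrics when $k=2$.

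Coester, Koutsoupias and Zbysiński [2026] recently proved the $k$-server conjecture: with memory, a deterministic algorithm achieves ratio $k$ in every metric space. This paper answers the corresponding question for lotteries. *Does every metric space admit a $k$-competitive memoryless algorithm?*

### 1.2 Concerns with existing approaches

The best known memoryless algorithm for general spaces is Harmonic, which chooses a server with probability inversely proportional to its distance from the request. Its ratio is polynomial in $k$ [Huang 2026], but is at least $k(k+1)/2$. This shows only that Harmonic uses the wrong odds.

The known lower bound for all memoryless algorithms is $k$, and it uses just $k+1$ points. No argument on $k+1$ points can do better, because every such space, resistive or not, has a $k$-competitive lottery [Coppersmith et al. 1993]. A stronger bound must therefore show that good lotteries on different sets of $k+1$ points cannot be combined.

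### 1.3 Overview of Model and Results

We call a memoryless algorithm *anonymous* if it treats points alike whenever their distances do not tell them apart. All of the algorithms above are anonymous. Theorem 1 shows that anonymous algorithms cannot be $k$-competitive in general for any $k\ge3$, and that they lose a factor of at least $1.025$ for large $k$. Theorem 2 shows that all memoryless algorithms lose a constant factor for large $k$.

Our argument has a parallel in the work of Arnosti and Bonet [2022]. In their ticket lottery, an applicant's chance is inversely proportional to the size of her request. When everyone requests the size of her group, all groups are equally likely to be drawn. They use this weighting to design a mechanism. We show that a good server algorithm is forced to use it.

Consider two groups of points. When the groups are far apart, the algorithm must vacate a point with frequency inversely proportional to the cost of visiting it. When the groups are close and the costlier group is the majority, the algorithm must draw the two groups equally often. A point's frequency is then inversely proportional to the size of its group. In the ticket lottery these two weightings coincide. Here they differ, and the adversary profits by contracting its servers under the first and expanding them under the second.

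| Algorithms | Previous lower bound | This paper |
|---|---|---|
| Anonymous, any $k\ge3$ | $k$ | more than $k$ |
| Anonymous, large $k$ | $k$ | more than $1.025k$ |
| All memoryless, large $k$ | $k$ | more than $(1+\epsilon_0)k$ |

*Table 1. Worst-case competitive ratios over metric spaces. Deterministic algorithms with memory achieve $k$.*

## 2 Related work

The $k$-server problem is due to Manasse et al. [1990], and Koutsoupias [2009] surveys it. Closest to our work is that of Coppersmith et al. [1993]. They identify memoryless algorithms on $k+1$ points with random walks, and prove that the best possible ratio there is exactly $k$. We use the same identification, and summing our return-cost identity over all points recovers their lower bound. We know of no earlier lower bound above $k$ for memoryless algorithms in the standard problem.

Much of the literature concerns Harmonic. Bartal and Grove [2000] proved a ratio of $O(2^k\log k)$, which Huang [2026] improved to a polynomial. Bartal et al. [2002] showed that the ratio is $k(k+1)/2$ against *lazy* adversaries, which move only when the algorithm covers all of their servers. Peserico [2004] showed that lazy adversaries are not the worst case for every memoryless algorithm. Our adversaries are lazy.

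Memory is known to help in generalizations of the problem. No memoryless algorithm is competitive for two weighted servers on the line [Chrobak and Sgall 2004]. Chiplunkar and Vishwanathan [2013] determine the memoryless ratio for weighted servers on uniform spaces. Christou et al. [2020] separate memoryless from deterministic algorithms for the generalized problem on uniform spaces. These arguments rely on the servers being different from one another, whereas ours are identical.

Our inverse-size weights and equal shares resemble the weighting of Arnosti and Bonet [2022]. Our proofs use two classical results: Kac's formula [Kac 1947; Aldous and Fill 2002, Chapter 2] and the product Ramsey theorem [Graham et al. 1990]. Both are stated where they are used.

## 3 The model

### 3.1 Servers, Requests, Lotteries

Fix a finite metric space $(M,d)$. A *configuration* is a set $S$ of $k$ points. A *memoryless algorithm* specifies, for each configuration $S$ and each $r\notin S$, a probability distribution $p(\cdot\mid S,r)$ on $S$. When $r\notin S$ is requested, it draws $s$ from this distribution, pays $d(s,r)$, and moves to $S-s+r$. A request in $S$ causes no movement.

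### 3.2 Performance Criteria

Fix an initial configuration, shared by the algorithm and the offline optimum.

**Definition 1.** An algorithm is *$K$-competitive* if there is a constant $b$ such that, on every finite request sequence, its expected cost is at most $K\cdot\mathrm{OPT}+b$. Its *ratio* is the infimum of all such $K$.

The sequence is fixed in advance, so the adversary is oblivious. Our lower bounds therefore also hold against adaptive adversaries.

### 3.3 The Uncovered Point

Let $T$ be a set of $k+1$ points. If the servers and the requests stay in $T$, exactly one point of $T$ is uncovered. Each time it is requested, it moves according to the Markov chain
$$P_T(i,j)=p(j\mid T-i,\ i),\qquad j\ne i,$$
at cost $d(i,j)$. Let $H(i,j)=H_T(i,j)$ be the expected cost of this chain from $i$ until it reaches $j$, with $H(i,i)=0$.

**Definition 2.** An algorithm is *anonymous* if, for every $T$, the chain $P_T$ is invariant under all permutations of $T$ that preserve distances.

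## 4 Results

We use one family of spaces. The space $M_n$ has a *hub* $o$, two *wide* pools $W_1,W_2$ and two *narrow* pools $N_1,N_2$. Each pool has $n$ points. Distances between distinct points are as follows.

| Pair | Distance |
|---|---|
| hub and narrow point | 1 |
| hub and wide point | 2 |
| two narrow points | 2 |
| two wide points | 4 |
| $W_i$ and $N_i$ (*far* pools) | 3 |
| $W_i$ and $N_{3-i}$ (*near* pools) | 2 |

This is the shortest-path metric of the graph whose edges are the pairs in the first, second and last rows. The adversary transfers its servers, one at a time, around the loop
$$W_1\to N_1\to W_2\to N_2\to W_1. \tag{1}$$
It contracts between far pools and expands between near pools.

### 4.1 Equal Shares

We first translate competitiveness into a bound on hitting costs. A *move* replaces a configuration $T-j$ by $T-i$. Its *length* is $d(i,j)$ and its *price* is $H_T(j,i)$.

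**Lemma 1.** *Suppose a memoryless algorithm has ratio at most $K<\infty$. Then every chain $P_T$ is irreducible, and on every closed walk of moves the total price is at most $K$ times the total length. Moreover, there is a function $\Psi$ on configurations such that, for all $T$ and $i,j\in T$,*
$$H_T(j,i)\le K\,d(i,j)+\Psi(T-j)-\Psi(T-i). \tag{2}$$

Now fix $T$, and let $\pi$ be the stationary distribution of $P_T$. Define the *flow* $f(i,j)$ to be proportional to $\pi(i)P_T(i,j)$, scaled so that $\sum_{i,j}f(i,j)d(i,j)=1$. Let $f(i)=\sum_j f(i,j)$. For $i\in U\subseteq T$, let $c_U(i)$ be the expected cost from $i$ until the first time $t\ge1$ at which the chain is in $U$.

**Lemma 2 (Equal shares).** *For every nonempty $U\subseteq T$, we have $\sum_{i\in U}f(i)c_U(i)=1$. In particular, the expected cost of returning to $i$ is $1/f(i)$, and*
$$\sum_j f(i,j)\big(d(i,j)+H(j,i)\big)=1\qquad\text{for every } i\in T. \tag{3}$$

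Thus the frequency of a point is inversely proportional to its return cost. Write $\psi(i)=\Psi(T-i)$, and define the *slack*
$$s(i,j)=K\,d(i,j)+\psi(j)-\psi(i)-H(j,i)\ge0.$$
Summing (3) over the $k+1$ points gives $\sum f(i,j)H(j,i)=k$. Because $f$ is a circulation, the $\psi$ terms cancel, and
$$\sum_{i,j}f(i,j)\,s(i,j)=K-k. \tag{4}$$
If $K$ is close to $k$, then (2) is nearly tight on most steps that the algorithm takes. Lemmas 1 and 2 are proved in Appendix A.

### 4.2 Anonymous Algorithms

**Theorem 1.** *On $M_k$, every anonymous memoryless algorithm has ratio*

1. *greater than $k$, for every $k\ge3$;*
2. *greater than $1.025k$, for all sufficiently large $k$.*

Since the two-server algorithm of Coppersmith et al. [1993] is anonymous, ratio $k$ is attainable by anonymous algorithms in every space if and only if $k\le2$.

**Proof Sketch of Theorem 1.** Suppose that $K=k$, and ignore lower-order terms. During a contraction, each point is visited with frequency inversely proportional to its distance from the hub. Vacating a given wide point then costs $4k$, while the adversary pays $3$.

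During an expansion, suppose that $p$ narrow points remain. If $p\le k/2$, the chain alternates between the two pools, so vacating a given narrow point costs $4p$. If $p>k/2$, it costs $2k$. The average is $3k/2$, while the adversary pays $2$.

Over one contraction and one expansion, the algorithm pays $5.5k$ per server and the adversary pays $5$. This contradicts $K=k$. Appendix B gives the exact calculation, and accounts for the freedom that the algorithm gains when $K>k$.

### 4.3 All Memoryless Algorithms

**Theorem 2.** *There are absolute constants $\epsilon_0>0$ and $k_0$ with the following property. For every $k\ge k_0$ there is an $n$ such that every memoryless algorithm on $M_n$ has ratio greater than $(1+\epsilon_0)k$.*

**Proof Sketch of Theorem 2.** An algorithm that is not anonymous can order the points of a pool and sweep through them. From a random starting position, a sweep finds a given point about twice as fast as uniform sampling does. This invalidates the prices computed above.

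We restore them in two steps. First, Ramsey's theorem gives subpools on which $\Psi$, after rounding, depends only on how many servers lie in each pool. The algorithm itself need not be symmetric on these subpools.

Second, the adversary keeps a server at the hub. For a sweep to help, its expected remaining length must be of order $k$ at most of its steps. Such a sweep has a constant probability of revisiting a point before it reaches the hub. Each revisit creates slack of order $k$, which (4) does not allow. Lemma 3 in Appendix C makes this precise, and the remainder of that appendix repeats the accounting around the loop (1).

## 5 Discussion

In general metric spaces, no lottery based on the current configuration matches the guarantee that memory provides. The obstruction appears in spaces with four distinct distances, and it does not require the adversary to observe any random choices.

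Our results do not determine the best memoryless ratio. The constant $\epsilon_0$ obtained in Appendix C is extremely small, and we have not tried to improve it. For algorithms that are not anonymous, small values of $k$ remain open. We also use the usual model, in which servers are unlabeled and only one server moves per request. Labels or additional moves could be used to store information, and our proofs do not cover them.

The method itself cannot prove a bound above $2k$. On every set of $k+1$ points, the walk of Coppersmith et al. [1993] satisfies $H(i,j)+H(j,i)\le2k\,d(i,j)$, so (2) holds with $K=2k$ and $\Psi=0$. A superlinear lower bound would need an adversary that leaves several of its points uncovered at once. Whether some memoryless algorithm is $O(k)$-competitive in every space is a natural next question.

## A Equal Shares

**Proof of Lemma 1.** Suppose the algorithm is at $T-j$, and request all points of $T-i$ in $m$ consecutive rounds. Until the uncovered point reaches $i$, it takes at least one step of $P_T$ per round. After that, nothing moves. As $m\to\infty$, the expected cost increases to $H_T(j,i)$.

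Suppose that some request sequence reaches $T-j$ with positive probability. Appending these rounds increases the offline cost by at most $k\cdot\mathrm{diam}(M)$, regardless of $m$. Competitiveness implies $H_T(j,i)<\infty$. Every step has positive cost, so the chain reaches $i$ almost surely, and $T-i$ is also reachable. Any two configurations are joined by moves. By induction, all configurations are reachable, all prices are finite, and all chains are irreducible.

Take a closed walk with total price $\Pi$ and total length $D$. Go from the initial configuration to its start along a fixed walk, and then traverse it $R$ times. Implement each move by $m$ rounds of requests. As $m\to\infty$, the algorithm completes every move with probability tending to one, so its expected cost is at least $R\Pi-o(1)$. The offline cost is at most $RD+O(1)$, where the constant depends on neither $m$ nor $R$. Letting $m\to\infty$ and then $R\to\infty$ gives $\Pi\le K'D$ for every $K'>K$. Hence $\Pi\le KD$.

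Give each move the weight $K\cdot\text{length}-\text{price}$. No closed walk has negative weight. Let $\Psi(S)$ be the least weight of a walk from a fixed configuration to $S$. Then $\Psi(T-i)\le\Psi(T-j)+Kd(i,j)-H_T(j,i)$, which is (2). ∎

**Proof of Lemma 2.** Kac's formula states that for a finite irreducible chain, a nonempty set $U$ and a state $z$,
$$\sum_{i\in U}\pi(i)\,\mathbb E_i\big[\text{visits to $z$ before the first time $t\ge1$ in $U$}\big]=\pi(z),$$
where a visit at time $0$ is counted. Multiply by $\sum_jP_T(z,j)d(z,j)$, sum over $z$, and rescale $\pi$ to $f$. This gives the first claim. Taking $U=\{i\}$ and conditioning on the first step gives (3). ∎

## B Anonymous Algorithms

### B.1 Hitting Costs

Start with all $k$ servers on $W_1$, and follow the loop (1) in $M_k$. Each move takes place in a set $T=A\cup B$, where $A$ consists of $p$ points of the old pool and $B$ consists of $q=k+1-p$ points of the new pool. In each transfer, $p$ takes each value $1,\dots,k$ once. Let $X$ be the price of the move, that is, the hitting cost from a point of $B$ to a given point of $A$.

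The loop has total length $10k$. By Lemma 1, it suffices to show that the prices of a contraction and the following expansion sum to more than $5kK$.

Let $d_A$, $d_B$ and $d_{AB}$ be the distances within $A$, within $B$, and between them. Let $F_A$ and $F_B$ be the total flows within $A$ and within $B$. Let $F>0$ be the total flow from $A$ to $B$, which equals the flow from $B$ to $A$. Define
$$x=F+\frac{p}{p-1}F_A,\qquad y=F+\frac{q}{q-1}F_B,$$
with $x=F$ if $p=1$ and $y=F$ if $q=1$.

Suppose $p\ge2$. By anonymity, the hitting cost between distinct points of $A$ has a common value $H_A$. By Lemma 2, the return cost to a point of $A$ is $p/(F+F_A)$, and the return cost to the set $A$ is $1/(F+F_A)$. The chain first returns to $A$ at its starting point with probability $F/(p(F+F_A))$. Hence
$$\frac{p}{F+F_A}=\frac1{F+F_A}+\Big(1-\frac{F}{p(F+F_A)}\Big)H_A,$$
which gives $H_A=p/x$. Likewise $H_B=q/y$ if $q\ge2$.

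Starting in $B$, the chain takes $F_B/F$ steps inside $B$ on average, and then enters $A$ at a uniform point. Therefore, for all $p\ge1$,
$$X=d_{AB}+\frac{F_B\,d_B}{F}+\frac{p-1}{x}. \tag{5}$$

Lemma 1, applied to closed walks of two moves, gives $H_A\le Kd_A$ and $H_B\le Kd_B$. It also gives $X+X'\le2Kd_{AB}$, where $X'$ is the price of the reverse move.

### B.2 Proof of Theorem 1, Part 1

Suppose $K=k$. By (4), every pair with positive flow has zero slack. If $F_A>0$, then both directions of every pair in $A$ carry flow, so $H_A=kd_A$. The same holds for $B$.

*Contraction.* Here $d_A=4$, $d_B=2$ and $d_{AB}=3$. If $p\ge2$, then $x\ge p/(4k)$, with equality whenever $F_A>0$. Thus $x=\max\{F,p/(4k)\}$. Similarly, $y=\max\{F,q/(2k)\}$ if $q\ge2$. The normalization of $f$ becomes
$$1=6F+4F_A+2F_B=6F+(p-1)\Big(\frac1k-\frac{4F}p\Big)^{+}+(q-1)\Big(\frac1k-\frac{2F}q\Big)^{+}.$$
The right side is strictly increasing in $F$. The unique solution is given by $F\,(4/p+2/q)=1/k$, at which both brackets are positive. It follows that $2F_B/F=4(q-1)/p$ and $(p-1)/x=4k(p-1)/p$. Since $q-1=k-p$, equation (5) gives $X=4k-1$.

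*Expansion.* Here $d_A=2$, $d_B=4$ and $d_{AB}=2$, so $F\le1/4$. Let $p\ge2$. If $F_A>0$, then $H_A=2k$. Otherwise $H_A=p/F\ge4p$. By (5),
$$X\ge2+\frac{p-1}{p}\min\{2k,4p\}\ge2p,$$
and the last inequality is strict when $2\le p\le k-1$. For $p=1$ we also have $X\ge2=2p$.

For $k\ge3$, the two transfers therefore have total price greater than $k(4k-1)+k(k+1)=5k^2$. This is a contradiction. ∎

### B.3 Proof of Theorem 1, Part 2

Let $K=\kappa k$ with $\kappa=1.025$, and let $\Lambda=\ln\frac{\kappa}{\kappa-1}$. We use the inequalities $F+F_A\ge(p-1)x/p$ and $F+F_B\ge(q-1)y/q$.

*Contraction.* Since $H_B\le2K$ when $q\ge2$,
$$1=4(F+F_A)+2(F+F_B)\ge\frac{4(p-1)x}{p}+\frac{k-p}{K}.$$
Using $(p-1)^2/p\ge p-2$, we obtain
$$X\ge\frac{p-1}{x}\ge\frac{4K(p-2)}{K-k+p}.$$
The sum over $p$, divided by $k^2$, is at least
$$4\kappa\int_0^1\frac{u\,du}{\kappa-1+u}-o(1)=4\kappa-4\kappa(\kappa-1)\Lambda-o(1).$$

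*Expansion.* Let $p,q\ge3$. By (5) and its counterpart for the reverse move, $X\ge(p-1)/x$ and $X'\ge(q-1)/y$. Since $X'\le4K-X$,
$$1\ge2(F+F_A)+2(F+F_B)\ge\frac{2(p-2)}{X}+\frac{2(q-2)}{4K-X}.$$
Solving this quadratic inequality, with $v=p-q$, gives
$$X\ge2K+v-\sqrt{v^2+4K(K-k+3)}.$$
The sum over $p$, divided by $k^2$, is at least
$$2\kappa-\int_0^1\sqrt{u^2+4\kappa(\kappa-1)}\,du-o(1)=\kappa+\tfrac12-\kappa(\kappa-1)\Lambda-o(1).$$

The two transfers have total price at least $\big(5\kappa+\tfrac12-5\kappa(\kappa-1)\Lambda-o(1)\big)k^2$. We have $5\kappa(\kappa-1)\Lambda=0.128125\ln41<0.48$. So the total exceeds $5kK$ for large $k$, a contradiction. ∎

## C All Memoryless Algorithms

Fix the constants
$$\theta=\frac1{30},\qquad \eta=\frac{\theta}{32},\qquad \tau=\frac{\theta\eta}{32},\qquad \epsilon=\frac{\eta\tau}{8}\,e^{-16/\tau}.$$
Let $k\ge4/\epsilon$. Suppose that a memoryless algorithm on $M_n$ has ratio at most $K_0=(1+\epsilon)k-2$. We derive a contradiction when $k$ is large and $n$ is large in terms of $k$. This proves Theorem 2 with $\epsilon_0=\epsilon/2$.

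### C.1 Making the Potential Symmetric

Take $\Psi$ from Lemma 1, normalized to vanish at one configuration. Prices are nonnegative, so by (2) a move changes $\Psi$ by at most $4K_0$. Any two configurations are at most $k$ moves apart. Hence $|\Psi|\le8k^2$.

The product Ramsey theorem states the following. Given $a_1,\dots,a_4$, a number of colors and a target size $m$, there is an $n$ such that every coloring of $\prod_{i=1}^4\binom{[n]}{a_i}$ is constant on $\prod_{i=1}^4\binom{I_i}{a_i}$ for some sets $I_i$ of size $m$.

Color each configuration by $\lfloor\Psi\rfloor$. Apply the theorem successively to each vector of pool counts, with and without the hub. If $n$ is large enough in terms of $k$, we obtain a subpool of size $k$ in each pool, on which $\lfloor\Psi\rfloor$ depends only on these counts and on whether the hub is occupied.

From now on, we use only the hub and these subpools. We replace $\Psi$ by $\lfloor\Psi\rfloor$ and set $K=K_0+1$. All distances are at least $1$, so (2) still holds, and therefore so does (4). Note that $k\le K\le2k$ and $K-k+1=\epsilon k$.

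### C.2 Skipping the Hub

Consider a set $T=\{o\}\cup Y\cup Z$ of $k+1$ points, where $Y$ and $Z$ are nonempty subsets of two different subpools. The function $\psi$ is constant on $Y$ and on $Z$. For $i,j\in U=T-o$, possibly equal, define
$$g(i,j)=f(i,j)+\frac{f(i,o)f(o,j)}{f(o)}.$$
Then $g(i,j)/f(i)$ is the probability that the next point of $U$ visited after $i$ is $j$. The flow $g$ is a circulation on $U$. By the triangle inequality and Lemma 2,
$$\sum_{i,j}g(i,j)d(i,j)\le\sum_{i\in U}f(i)c_U(i)=1. \tag{6}$$
Splitting the return to $i$ at the next visit to $U$ gives
$$\sum_jg(i,j)H(j,i)=1-f(i)c_U(i). \tag{7}$$
Summing (7) over $U$ gives $k-1$. Together with (4) and (6), this yields
$$\sum_{i,j}f(i,j)s(i,j)\le\epsilon k,\qquad\sum_{i,j}g(i,j)s(i,j)\le\epsilon k. \tag{8}$$

Let $G_{YY}$ be the total $g$-flow between distinct points of $Y$. Let $G_{YZ}=G_{ZY}$ be the total $g$-flow from $Y$ to $Z$. Summing (7) over $Y$ gives
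$$|Y|-1\le\sum_{y\in Y}\sum_jg(y,j)H(j,y). \tag{9}$$

### C.3 Sweeps Do Not Help

Let $r\in\{1,2\}$ be the distance from $o$ to $Y$. Distinct points of $Y$ are at distance $2r$, so $s(y,y')=2Kr-H(y',y)$.

**Lemma 3.** *Suppose that $|Y|\ge\theta k$, and that $H(z,y)\le2Kr-\theta k$ for all $z\in Z$ and $y\in Y$. Then $G_{YY}\le\eta$.*

**Proof.** Let $\sigma=Kr+\psi(y)-\psi(o)$, which is the same for all $y\in Y$. By (2),
$$H(y,o)\le\sigma,\qquad H(o,y)\le2Kr-\sigma. \tag{10}$$

**Case 1: $\sigma\le\tau k$.** Let $Y^*=\{y\in Y:H(o,y)>2Kr-\theta k/2\}$, and fix $z\in Z$. For $y\in Y^*$, we have $H(z,y)\ge\mathbb P_z(o\text{ before }y)\,H(o,y)$. Therefore
$$\mathbb P_z(y\text{ before }o)\ge\frac{\theta k/2}{2Kr-\theta k/2}\ge\frac{\theta}{16}.$$
Once the chain enters $Y$, its expected cost until it reaches $o$ is at most $\sigma$. Each visit to $Y$ is followed by a step of cost at least $1$. So the expected number of visits to $Y$ before $o$ is at most $\sigma$, and $|Y^*|\le16\tau k/\theta$.

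By (8), the pairs in $Y$ with slack at least $\theta k/4$ carry $g$-flow at most $4\epsilon/\theta$. Consider any other pair $(y,y')$ of distinct points of $Y$. If $y\notin Y^*$, then
$$H(y',y)\le\sigma+H(o,y)\le2Kr-\theta k/4,$$
which is impossible for such a pair. Hence $y\in Y^*$. Moreover $H(y',y)>2Kr-\theta k/4\ge k$, so by (7) these pairs carry $g$-flow at most $1/k$ out of each $y$. We conclude that
$$G_{YY}\le\frac{4\epsilon}{\theta}+\frac{16\tau}{\theta}\le\eta.$$

**Case 2: $\sigma>\tau k$.** By (10) and the hypothesis,
$$H(x,y)\le2Kr-\tau k\qquad\text{for all }x\in T\setminus Y,\ y\in Y. \tag{11}$$

We first bound the flow that passes through the hub. We have $s(o,y)=\sigma-H(y,o)$, and (3) gives $\sum_yf(o,y)H(y,o)\le1$. By (8),
$$\sum_{y\in Y}f(o,y)\le\frac{\epsilon k+1}{\sigma}\le\frac{2\epsilon}{\tau}.$$
Hence $G_{YY}\le F+2\epsilon/\tau$, where $F=\sum_{y,y'\in Y}f(y,y')$.

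To bound $F$, we identify two kinds of steps that have large slack.

*Steps near the end of a visit to $Y$.* Let $h(y)$ be the expected number of steps between points of $Y$ that the chain takes, starting at $y$, before it first leaves $Y$. Let $m=\tau k/8-1$, and note that $m\ge\tau k/16$. Call $y'$ *short* if $h(y')\le m$. From a short point, the expected cost of leaving $Y$ is at most $4(m+1)=\tau k/2$. By (11), $s(y,y')\ge\tau k/2$ for every $y\in Y-y'$. Let $F_{\rm short}$ be the $f$-flow from $Y$ into short points. By (8),
$$F_{\rm short}\le2\epsilon/\tau. \tag{12}$$

*Steps followed by a revisit.* For distinct $y,y'\in Y$, let $\rho(y,y')$ be the probability that the chain started at $y'$ visits $y$ before leaving $Y$. Stop the chain when it reaches $y$ or $o$. By (10),
$$H(y',y)\le\sigma+\big(1-\rho(y,y')\big)(2Kr-\sigma),$$
so $s(y,y')\ge\rho(y,y')(2Kr-\sigma)$.

Starting from $o$, it costs at least $t$ to reach the $t$-th distinct point of $Y$. So the average of $H(o,y)$ over $Y$ is at least $|Y|/2$, and (10) gives $2Kr-\sigma\ge\theta k/2$. By (8),
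$$F_{\rm rev}:=\sum_{y,y'\in Y}f(y,y')\rho(y,y')\le2\epsilon/\theta. \tag{13}$$

*These steps carry a constant fraction of $F$.* Let $Q$ be the restriction of $P_T$ to $Y$, and let $\alpha(y)=\sum_{x\notin Y}f(x,y)$. By stationarity and irreducibility, $(f(y))_{y\in Y}=\sum_{t\ge0}\alpha Q^t$. Define
$$a_t=\alpha Q^t\mathbf 1,\qquad A_t=\sum_{t'>t}a_{t'}=\alpha Q^th.$$
Then $A_0=F$. Let $b_t$ be the mass of $\alpha Q^t$ on short points, so that $\sum_{t\ge1}b_t=F_{\rm short}$. Since $A_t\ge m(a_t-b_t)$,
$$A_{t-1}=A_t+a_t\le(1+1/m)A_t+b_t.$$
Iterating up to $t=|Y|\le k$ gives
$$F\le e^{16/\tau}\big(A_{|Y|}+F_{\rm short}\big). \tag{14}$$

Start the chain from the measure $\alpha$, and let $\ell$ be the number of steps between points of $Y$ that it takes before leaving $Y$. Then $A_{|Y|}$ is the integral of $(\ell-|Y|)^+$. At most $|Y|$ of these $\ell$ steps begin at a point that is not visited again before the chain leaves $Y$. By the Markov property, the number of remaining steps has integral $F_{\rm rev}$. Hence $A_{|Y|}\le F_{\rm rev}$.

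Combining this with (12), (13) and (14), and using $\tau\le\theta$, we obtain
$$G_{YY}\le e^{16/\tau}\Big(\frac{2\epsilon}{\theta}+\frac{2\epsilon}{\tau}\Big)+\frac{2\epsilon}{\tau}\le\frac{6\epsilon\,e^{16/\tau}}{\tau}\le\eta.\qquad∎$$

### C.4 Contraction and Expansion

In the next two lemmas, $Y$ lies in the old pool and $Z$ lies in the new pool. Let $p=|Y|$, so that $1\le p\le k-1$. For $y\in Y$ and $z\in Z$, let
$$\Delta=\psi(z)-\psi(y).$$
This is the decrease in $\Psi$ when one server is transferred from the old pool to the new one.

**Lemma 4 (Contraction).** *Let $Y$ be wide and $Z$ be narrow, in far pools. Then $\Delta\ge-3K$. If $p\ge\theta k$, then $\Delta\ge K-\theta k$.*

**Proof.** By (2), $0\le H(z,y)\le3K+\Delta$, which proves the first claim.

Suppose that $p\ge\theta k$ and $\Delta<K-\theta k$. Then $H(z,y)<4K-\theta k$, so Lemma 3 applies with $r=2$ and gives $G_{YY}\le\eta$. Every hitting cost in (9) is at most $4K$. Hence
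$$G_{ZY}=G_{YZ}\ge\frac{p-1}{4K}-\eta\ge\frac{\theta}{16}-\eta=\eta.$$

Let $u(y)$ be the expected cost from $y$ until the chain reaches $Z$. Hitting costs between points of $Z$ are at most $2K$, so $H(y,z)\le u(y)+2K$. Therefore
$$s(z,y)=3K-\Delta-H(y,z)\ge\theta k-u(y).$$
By Lemma 2 applied to the set $Z$,
$$\sum_{z\in Z,\,y\in Y}g(z,y)u(y)\le\sum_{z\in Z}f(z)c_Z(z)=1.$$
The total slack of $g$ is thus at least $\eta\theta k-1=32\tau k-1>\epsilon k$. This contradicts (8). ∎

**Lemma 5 (Expansion).** *Let $Y$ be narrow and $Z$ be wide, in near pools. Then*
$$\Delta\ge\min\{4p,2k\}-4\theta k-2K.$$

**Proof.** Let $\beta=2K+\Delta$, so that $0\le H(z,y)\le\beta$ by (2). We must show that $\beta\ge\min\{4p,2k\}-4\theta k$. This is immediate if $p<\theta k$ or $\beta>2K-\theta k$.

Otherwise, Lemma 3 applies with $r=1$ and gives $G_{YY}\le\eta$. By (6), $1\ge2(G_{YZ}+G_{ZY})$, so $G_{YZ}\le1/4$. Hitting costs between points of $Y$ are at most $2K$, so (9) gives
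$$p-1\le2K\eta+\beta/4.$$
Hence $\beta\ge4p-4-16\eta k\ge4p-4\theta k$. ∎

### C.5 Proof of Theorem 2

Keep one server at the hub, and transfer the other $k-1$ servers around the loop (1), using the subpools. In each transfer, $p$ takes each value $1,\dots,k-1$ once.

By Lemma 4, a contraction decreases $\Psi$ by at least
$$(k-1)(K-\theta k)-4K\theta k\ge(1-9\theta)k^2-O(k).$$
By Lemma 5, an expansion decreases $\Psi$ by at least
$$\sum_{p=1}^{k-1}\big(\min\{4p,2k\}-4\theta k-2K\big)\ge\Big(\frac32-4\theta-2-2\epsilon\Big)k^2-O(k).$$
The loop consists of two contractions and two expansions. It therefore decreases $\Psi$ by at least
$$2\Big(\frac12-13\theta-2\epsilon\Big)k^2-O(k)=2\Big(\frac1{15}-2\epsilon\Big)k^2-O(k),$$
which is positive for large $k$. But the loop ends with the same pool counts with which it began, so $\Psi$ is unchanged. This is the desired contradiction. ∎
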